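# Perfect MV-algebras and ℓ-groups: a short proof of the Morita equivalence from the axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caramello and Russo proved that the theories of perfect MV-algebras and of lattice-ordered abelian groups are Morita-equivalent. We give a short constructive proof that starts from the axioms and quotes no result on MV-algebras, hoops or ℓ-groups. It uses neither Mundici's functor nor lexicographic products, and it never introduces the order or the lattice operations of an MV-algebra. The argument extends to every lextensive category.

## 1. The theorem

We use the theories of [5]. Given a commutative monoid $(A,\oplus,0)$ with an involution $\neg$, write
$$1=\neg0,\quad x\ominus y=\neg(\neg x\oplus y),\quad x\odot y=\neg(\neg x\oplus\neg y),\quad 2x=x\oplus x,\quad x^2=x\odot x .$$
It is an *MV-algebra* if it satisfies $x\oplus1=1$ and
$$y\oplus(x\ominus y)=x\oplus(y\ominus x).\tag{Ł}$$
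The theory $\mathbb P$ of *perfect* MV-algebras adds four axioms:

- **(P1)** $2(x^2)=(2x)^2$.
- **(P2)** $2\big((2x)^2\big)=(2x)^2$.
- **(P3)** If $2x=x$, then $x=0$ or $x=1$.
- **(P4)** $x=\neg x$ is impossible.

The theory $\mathbb L$ of *ℓ-groups* is that of abelian groups with a translation-invariant lattice order. Homomorphisms preserve the group and lattice operations.

**Theorem** (Caramello–Russo [5, §6.3]). *For every Grothendieck topos $\mathcal E$, the Di Nola–Lettieri functors*
$$\Sigma:\mathbb L\text{-mod}(\mathcal E)\to\mathbb P\text{-mod}(\mathcal E),\qquad \Delta:\mathbb P\text{-mod}(\mathcal E)\to\mathbb L\text{-mod}(\mathcal E)$$
*are quasi-inverse equivalences, naturally in $\mathcal E$. Hence $\mathbb P$ and $\mathbb L$ have equivalent classifying toposes.*

Section 3 constructs the functors and proves the theorem.

## 2. Earlier proofs, and what is new

**In sets.** The equivalence is due to Di Nola and Lettieri [10]; see also [9]. A second route describes perfect MV-algebras as the disconnected rotations, in the sense of Jenei [11], of cancellative hoops (Noguera, Esteva and Gispert [14]). One then applies the theorem that cancellative hoops are cones of ℓ-groups [1, 2]. Botur and Kowalski [3] give a noncommutative version. This route relies on the theory of hoops and residuated lattices, and it concerns only models in sets.

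**In toposes.** I know of two proofs. The first [5] internalizes the argument of Di Nola and Lettieri, importing two constructions from [4]. The second [6] obtains the theorem as a special case of results on local MV-algebras. It uses Mundici's equivalence and the rigidity of a Grothendieck topology.

**What is new.** The contribution is the proof, which rests on two observations.

1. The required structure of the radical comes from repeated use of one instance of (Ł): *if $x\oplus y=1$, then $\neg x$ is a summand of $y$*. No theory of ideals or infinitesimals is needed, and no distributive law.
2. No lattice structure has to be built on the algebra and carried over to the group. In the group of differences of the radical, (Ł) becomes $(a\ominus b)-(b\ominus a)=a-b$, and it follows that $a\ominus b=\sup(a-b,0)$. Suprema are unique, so there is no independence of representatives to check.

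The table compares the result with the more direct of the two known proofs.

| Step | In [5] | Here |
|---|---|---|
| The radical | A nine-part lemma using the lattice operations, distributivity of $\odot$ over $\vee$, and a theorem of Chang [8] | One implication (Lemma 1) |
| The ℓ-group | Lattice operations on classes of pairs, imported from [4] | One supremum (Lemma 2) |
| The MV-algebra | Internal integers, a lexicographic product, a strong unit, and the functor $\Gamma$ from [4] | Three formulas on two copies of the positive cone (Lemma 3) |
| The equivalence | Two natural isomorphisms, checked operation by operation | The same three formulas, and extension of maps from the cone (Lemma 4) |

Some ingredients are known, although all are proved below. Facts (1)–(4) are standard. The use of the idempotent $(2x)^2$ in Lemma 1(a) follows [5]. Lemma 2 is a direct form of the cone theorem for hoops, and the formulas (6) are the disconnected rotation. The extension to lextensive categories in Section 4 is, to my knowledge, new.

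## 3. The proof

We argue in the internal language of $\mathcal E$ [13, Part D], so we use neither excluded middle nor choice. Every case distinction comes from (P3) or from a disjoint sum.

The only algebra we take for granted is the construction of $\mathbb Z$ from $\mathbb N$. A cancellative commutative monoid $M$ embeds in its *group of differences*, the quotient of $M\times M$ that identifies $(a,b)$ with $(c,d)$ when $a+d=b+c$.

### Step 1. Small elements

In every MV-algebra,
$$x\oplus\neg x=1,\tag{1}$$
$$x\oplus y=0\ \Longrightarrow\ x=0,\tag{2}$$
$$x\oplus y=1\ \Longrightarrow\ y=\neg x\oplus(x\odot y).\tag{3}$$
For (1), put $y=1$ in (Ł). For (2), add $\neg x$ to both sides to get $1=\neg x$. For (3), replace $x$ by $\neg x$ in (Ł), which gives $y\oplus\neg(x\oplus y)=\neg x\oplus(x\odot y)$.

Now let $A$ be perfect. Call $x$ *large* if $2x=1$, and *small* if $\neg x$ is large, that is, if $x^2=0$. A sum with a large summand is large. Let $R\subseteq A$ consist of the small elements.

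**Lemma 1.** *Let $a,b\in R$.*

- (a) *Every element of $A$ is small or large, and none is both. Thus $A=R\sqcup\neg R$.*
- (b) *The elements $0$, $a\ominus b$ and $a\oplus b$ are small.*
- (c) $\neg a\oplus\neg b=1$.
- (d) $(a\oplus b)\ominus b=a$.

*Proof.* (a) By (P1)–(P3), the element $e=2(x^2)=(2x)^2$ is $0$ or $1$. If $e=0$, then $x^2=0$ by (2). If $e=1$, then $2(\neg 2x)=0$, so $2x=1$ by (2). If $x$ is both large and small, then (3) gives $x=\neg x\oplus x^2=\neg x$, contrary to (P4).

(b) The elements $\neg0=1$ and $\neg(a\ominus b)=\neg a\oplus b$ are large. Put $s=a\oplus b$. By (P1), $2a$ and $2b$ are small. If $s$ is large, then $2a\oplus2b=1$. By (3), the small element $2b$ then has the large summand $\neg 2a$, contrary to (a). Of the two alternatives in (a), only "$s$ is small" remains.

(c) By (1), $s\oplus\neg a=1$ and $s\oplus\neg b=1$. By (3), both $\neg a$ and $\neg b$ have the summand $\neg s$. So $\neg a\oplus\neg b$ has the summand $2(\neg s)=1$.

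(d) Applying (3) to $\neg b\oplus\neg a=1$ gives $\neg a=b\oplus\neg s$. Negating, $a=s\ominus b$. ∎

### Step 2. From algebras to groups

In a partially ordered abelian group, translations preserve the order and negation reverses it. So if $g^+=\sup(g,0)$ exists for every $g$, the group is an ℓ-group, and
$$g\vee h=h+(g-h)^+,\qquad g\wedge h=h-(h-g)^+,\qquad g=g^+-(-g)^+.\tag{4}$$

By Lemma 1(b) and (d), $(R,\oplus,0)$ is a cancellative commutative monoid. Let $\Delta A\supseteq R$ be its group of differences, and declare $g\le h$ when $h-g\in R$. This is a translation-invariant preorder, and it is antisymmetric by (2).

**Lemma 2.** *$\Delta A$ is an ℓ-group with positive cone $R$, and $(a-b)^+=a\ominus b$ for $a,b\in R$.*

*Proof.* For $a,b\in R$, axiom (Ł) reads
$$(a\ominus b)-(b\ominus a)=a-b.\tag{5}$$
Hence $p=a\ominus b$ is an upper bound of $0$ and $a-b$. Let $c$ be any upper bound. Then $c\in R$, and $b\oplus c=a\oplus d$ for some $d\in R$. By (1),
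$$p\ominus c=\neg(\neg a\oplus b\oplus c)=\neg(\neg a\oplus a\oplus d)=0 .$$
Now (5) gives $c-p=c\ominus p\in R$, so $p\le c$. Thus $p=\sup(a-b,0)$. Every element of $\Delta A$ has the form $a-b$, so $\Delta A$ is an ℓ-group. ∎

### Step 3. From groups to algebras

Let $G$ be an ℓ-group with positive cone $G^+$. Put $\Sigma G=G^+\sqcup G^+$, and write $a$ and $\overline a$ for the two copies of $a\in G^+$. Let $\neg$ exchange them, so that $1=\overline0$, and define
$$a\oplus b=a+b,\qquad \overline a\oplus b=b\oplus\overline a=\overline{(a-b)^+},\qquad \overline a\oplus\overline b=1.\tag{6}$$
For a homomorphism $h$, let $\Sigma h$ act as $h$ on each copy.

**Lemma 3.** *$\Sigma G$ is a perfect MV-algebra. Its small elements are the unbarred ones, and $a\ominus b=(a-b)^+$.*

*Proof.* By (6), $\oplus$ is commutative, $0$ is neutral, $1$ is absorbing, and $a\ominus b=(a-b)^+$.

For associativity it suffices that $(x\oplus y)\oplus z$ does not depend on the order of its arguments. With arguments $a,b,c$ it is $a+b+c$. With at least two barred arguments it is $1$. With arguments $\overline a,b,c$ in any order it is $\overline{(a-b-c)^+}$, because
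$$\big((a-b)^+-c\big)^+=(a-b-c)\vee(-c)\vee0=(a-b-c)^+ .$$

Axiom (Ł) says that $y\oplus(x\ominus y)$ is symmetric in $x$ and $y$. This is visible from its values, computed with (4) and (6):

| $(x,y)$ | $(a,b)$ | $(\overline a,\overline b)$ | $(a,\overline b)$ | $(\overline b,a)$ |
|---|---|---|---|---|
| $x\ominus y$ | $(a-b)^+$ | $(b-a)^+$ | $0$ | $\overline{a+b}$ |
| $y\oplus(x\ominus y)$ | $a\vee b$ | $\overline{a\wedge b}$ | $\overline b$ | $\overline b$ |

Finally, $a^2=0$ and $(\overline a)^2=\overline{a+a}$, which identifies the small elements. Both sides of (P1) equal $0$ at $a$ and $1$ at $\overline a$, which gives (P1) and (P2). If $2a=a$ then $a=0$, and if $2\overline a=\overline a$ then $\overline a=1$, which gives (P3). The two copies are disjoint, which gives (P4). ∎

### Step 4. The equivalence

**Lemma 4.** *The functor $\Sigma$ is full and faithful.*

*Proof.* A homomorphism $\varphi:\Sigma G\to\Sigma H$ preserves small elements, so it restricts to an additive map $G^+\to H^+$. This restriction determines $\varphi$, because $\varphi$ commutes with $\neg$. By (4), $G=G^+-G^+$, so the restriction extends uniquely to a group homomorphism $h:G\to H$, namely $h(a-b)=\varphi a-\varphi b$. Moreover,
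$$h\big((a-b)^+\big)=\varphi(a\ominus b)=\varphi a\ominus\varphi b=\big(h(a-b)\big)^+ .$$
By (4), $h$ preserves $\vee$ and $\wedge$. So $h$ is the unique ℓ-group homomorphism with $\Sigma h=\varphi$. ∎

**Proof of the Theorem.** Let $A$ be perfect. By Lemma 1(a), the map
$$\varepsilon_A:\Sigma\Delta A=R\sqcup R\to A,\qquad a\mapsto a,\quad\overline a\mapsto\neg a,$$
is bijective, and it clearly preserves $0$ and $\neg$. It preserves $\oplus$ because the formulas (6) hold in $A$:
$$a\oplus b=a+b,\qquad\neg a\oplus b=\neg(a\ominus b)=\neg\big((a-b)^+\big),\qquad\neg a\oplus\neg b=1.$$
These are, respectively, the definition of $+$, Lemma 2 and Lemma 1(c). So $\varepsilon_A$ is an isomorphism. By Lemma 4, $\Sigma$ is therefore an equivalence with quasi-inverse $\Delta$, where $(\Delta\varphi)(a-b)=\varphi a-\varphi b$.

The algebra $\Sigma G$ and its operations are built from $G$ by finite limits and finite sums. The inverse image $f^*$ of a geometric morphism preserves these, so there are canonical isomorphisms $\Sigma f^*G\cong f^*\Sigma G$. Being induced by universal properties, they are natural in $G$ and $f$ and compatible with composition. Thus the equivalence is natural in $\mathcal E$. The classifying toposes of $\mathbb P$ and $\mathbb L$ then have the same universal property, and so they are equivalent. ∎

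### These are the functors of [5]

In [5], $\Sigma G$ is the interval from $(0,0)$ to $u=(1,0)$ in $\mathbb Z\times_{\rm lex}G$, with $\neg x=u-x$ and $x\oplus y=(x+y)\wedge u$. This interval consists of the elements $(0,a)$ and $(1,-a)$ with $a\in G^+$. Writing them as $a$ and $\overline a$ gives exactly (6). In the mixed case, for instance, $(1,b-a)\wedge u=(1,-(a-b)^+)$.

The radical in [5] is defined by $x\le\neg x$, which means $2(\neg x)=1$, so it is our $R$. There too $\Delta A$ is its group of differences, with lattice operations extended by translation from $b\oplus(a\ominus b)$ and $b\ominus(b\ominus a)$. By Lemma 2 and (4), these are our $a\vee b$ and $a\wedge b$. The actions on homomorphisms also agree.

## 4. A complement: finite limits and finite sums suffice

This section is not needed for the Theorem.

A category is *lextensive* if it has finite limits and finite sums, and the sums are disjoint and stable under pullback [7]. Call an MV-algebra in such a category *perfect* if it satisfies (P1) and (P2), the object $\{x\mid 2x=x\}$ is the sum of the points $0$ and $1$, and the object $\{x\mid x=\neg x\}$ is initial. In a topos this agrees with the earlier definition, since (P4) makes $0$ and $1$ disjoint.

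**Proposition.** *In every lextensive category, $\Sigma$ is an equivalence from ℓ-groups to perfect MV-algebras.*

*Proof.* Read an element as an arrow from an arbitrary object $X$, a case distinction as a finite sum decomposition of $X$, and a contradiction as the statement that $X$ is initial. Lemmas 1 and 3 use only these rules and equational reasoning, so they hold as written.

The proof of Lemma 2 applies to each ordinary monoid $\mathrm{Hom}(X,R)$ with its operation $\ominus$. It gives a presheaf of ℓ-groups with positive cone $\mathrm{Hom}(-,R)$. By (4), the map $(a,b)\mapsto a-b$ has the natural section $g\mapsto(g^+,(-g)^+)$. The presheaf is therefore represented by the equalizer
$$\Delta A=\{(a,b)\in R\times R\mid a\ominus b=a,\ b\ominus a=b\},$$
and no quotient is needed. (These are the canonical representatives of [5, §7].)

In Lemma 4, define the arrow $h$ by $h(g)=\varphi(g^+)-\varphi((-g)^+)$. The argument given there verifies its properties on each hom-set. The proof that $\varepsilon_A$ is an isomorphism is unchanged. ∎

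For example, topological spaces form a lextensive category. So topological ℓ-groups, with all operations continuous, are equivalent to the perfect topological MV-algebras in which the subspace $\{0,1\}$ is discrete. Compare the topological lifting of the Di Nola–Lettieri equivalence by Jia and Yang [12].
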